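# A trace proof that non-uniform lattices on $n$-dimensional CAT(0) complexes are not of type $\mathrm{FP}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gandini proved that a non-uniform lattice on a locally finite $n$-dimensional CAT(0) polyhedral complex is not of type $\mathrm{FP}_n$. The known proofs rest on a theorem of Kropholler, or its refinement by Leary and Nucinkis, both obtained with complete cohomology. We give a short self-contained proof that uses no cohomology. The key fact is that an endomorphism of a finitely generated free $\mathbb ZF$-module, with $F$ a finite group, has trace divisible by $|F|$.

## 1. Introduction

A group $\Gamma$ is *of type* $\mathrm{FP}_n$ if the trivial module $\mathbb Z$ has a projective $\mathbb Z\Gamma$-resolution $P$ with $P_0,\dots,P_n$ finitely generated. The *homological finiteness length* $\phi(\Gamma)$ is the supremum of such $n$.

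Let $X$ be a locally finite CAT(0) polyhedral complex. Its group $G=\operatorname{Aut}(X)$ of cellular isometries is locally compact, and the cell stabilisers are compact and open. A *lattice* on $X$ is a discrete subgroup $\Gamma\le G$ such that $\Gamma\backslash G$ has finite Haar measure. It is *non-uniform* if $\Gamma\backslash G$ is not compact.

**Theorem 1** (Gandini [8, 9]). *If $\Gamma$ is a non-uniform lattice on a locally finite CAT(0) polyhedral complex of dimension $n$, then $\Gamma$ is not of type $\mathrm{FP}_n$. That is, $\phi(\Gamma)<n$.*

### Previous proofs

The case of trees is classical [1]. For arithmetic groups over function fields the bound is due to Bux and Wortman [6], and Bux, Köhl and Witzel [5] showed that it is sharp for those groups.

For the general case, Gandini observed that $\Gamma$ has finite subgroups of unbounded order and has rational cohomological dimension $\operatorname{cd}_{\mathbb Q}\Gamma\le n$. He then gave two ways to finish.

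1. If $\Gamma$ were of type $\mathrm{FP}_n$, Brown's criterion [4] would make it of type $\mathrm{FP}_\infty$. Kropholler [11] proved that a group of type $\mathrm{FP}_\infty$ with finite $\operatorname{cd}_{\mathbb Q}$ has a bound on the orders of its finite subgroups.
2. Leary and Nucinkis [12, Proposition 1] obtain such a bound directly from type $\mathrm{FP}_n$ and $\operatorname{cd}_{\mathbb Q}\Gamma\le n$.

The second route is the simplest earlier proof that I know. In both routes the difficulty lies in the quoted bound on finite subgroups, which is proved with complete cohomology, the extension of Tate cohomology to infinite groups. One constructs the ring $\widehat H^0(\Gamma,\mathbb Z)$ and shows that its identity has finite additive order. One then restricts to a finite subgroup $F$, identifies complete cohomology with Tate cohomology there, and uses $\widehat H^0(F,\mathbb Z)\cong\mathbb Z/|F|$.

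### What is new

The new contribution is a proof of the bound on finite subgroups in which **one trace computation replaces all of this theory** (Lemma 2 and Proposition 3). It uses no ordinary, Tate or complete cohomology, no stable module category, no direct limits and no finiteness criterion. Type $\mathrm{FP}_n$ enters only through its definition, and the only homological tool is the lifting of maps to chain maps.

The two observations about lattices are Gandini's, and are reproved below. The use of finite generation to pass from $\mathbb Q$ to $\mathbb Z$ comes from [11, 12]. Lemma 2 is an algebraic form of the classical fact that an equivariant self-map of a finite free $F$-complex has Lefschetz number divisible by $|F|$. That fact underlies proofs of Borsuk–Ulam theorems by Dold [7] and Gottlieb [10]. I have not seen it applied to the present problem.

Section 2 is the entire proof. Section 3, which is not needed for Theorem 1, uses the same lemma to obtain an explicit bound and to allow infinite stabilisers.

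## 2. The proof

All chain complexes are augmented. Thus a resolution of $M$ is an exact complex $\cdots\to A_1\to A_0\to A_{-1}\to0$ with $A_{-1}=M$. The words "free" and "projective" refer to the degrees $k\ge0$. We use the following standard fact [3, Lemma I.7.4].

> **Lifting.** If $A$ is a projective resolution and $A'$ is any resolution over the same ring, then every homomorphism $A_{-1}\to A'_{-1}$ extends to a chain map $f\colon A\to A'$.

Indeed, given $f_{k-1}$, the map $f_{k-1}\partial$ takes values in the cycles of $A'_{k-1}$. These are boundaries, so it lifts to $A'_k$ by projectivity.

For a finite group $F$, let $B$ be the standard free $\mathbb ZF$-resolution of $\mathbb Z$ [3, §I.5]. For $k\ge0$, the abelian group $B_k$ has the finite basis $F^{k+1}$, which $F$ permutes freely by diagonal left multiplication.

**Lemma 2.** *Let $T\colon B\to B$ be an $F$-equivariant chain map. Suppose that $T_{-1}$ is multiplication by $d$ and that $T_{n+1}=0$. Then $|F|$ divides $d$.*

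*Proof.* All traces are taken over $\mathbb Z$. Let $Z_k\subseteq B_k$ be the group of cycles, so $Z_{-1}=\mathbb Z$, and let $t_k$ be the trace of $T_k$ on $Z_k$. Then $t_{-1}=d$. Also $t_n=0$, because $T_nZ_n=T_n\partial B_{n+1}=\partial T_{n+1}B_{n+1}=0$.

The exact sequences $0\to Z_k\to B_k\to Z_{k-1}\to0$ give $\operatorname{tr}T_k=t_k+t_{k-1}$. The alternating sum telescopes to Hopf's trace formula
$$d=\sum_{k=0}^n(-1)^k\operatorname{tr}T_k .$$
Since $T_k$ commutes with $F$, the diagonal entries of its matrix are constant on each $F$-orbit of basis elements. Each orbit has $|F|$ elements, so $|F|$ divides every term of the sum. ∎

**Proposition 3.** *Let $\Gamma$ be of type $\mathrm{FP}_n$. Suppose that $\mathbb Q$ has a projective $\mathbb Q\Gamma$-resolution $C$ with $C_k=0$ for $k>n$. Then there is an integer $d\ge1$ divisible by the order of every finite subgroup of $\Gamma$.*

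*Proof.* Let $P$ be a projective $\mathbb Z\Gamma$-resolution of $\mathbb Z$ with $P_0,\dots,P_n$ finitely generated. Being torsion-free, $P$ is a subcomplex of the resolution $\mathbb Q\otimes P$ of $\mathbb Q$. Lifting $\mathbb Z\hookrightarrow\mathbb Q$ and $\mathrm{id}_{\mathbb Q}$ gives $\Gamma$-equivariant chain maps
$$P\longrightarrow C\longrightarrow\mathbb Q\otimes P .$$
Their composite $\theta$ vanishes in degrees above $n$. Let $d\ge1$ be a common denominator for the images under $\theta$ of finite generating sets of $P_0,\dots,P_n$. Then $d\theta$ maps $P$ into $P$.

Now let $F\le\Gamma$ be finite. Since $\mathbb Z\Gamma$ is free over $\mathbb ZF$, the resolution $P$ is also projective over $\mathbb ZF$. Lifting $\mathrm{id}_{\mathbb Z}$ gives $F$-equivariant chain maps $B\to P$ and $P\to B$. The composite
$$B\longrightarrow P\xrightarrow{\ d\theta\ }P\longrightarrow B$$
is multiplication by $d$ in degree $-1$ and is zero in degree $n+1$. By Lemma 2, $|F|$ divides $d$. ∎

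*Proof of Theorem 1.* Each cell stabiliser $\Gamma_\sigma$ is the intersection of a discrete subgroup of $G$ with a compact one, so it is finite.

*The stabilisers have unbounded order.* Let $\mu$ be a left Haar measure on $G$, and let $K\le G$ be the stabiliser of a vertex $x$. The space $\Gamma\backslash G$ is the disjoint union of the compact open sets $\Gamma\backslash\Gamma gK$, one for each double coset. Such a set is the quotient of $gK$ by the free action of $\Gamma\cap gKg^{-1}=\Gamma_{gx}$, so its measure is $\mu(K)/|\Gamma_{gx}|$. There are infinitely many of these sets, because $\Gamma\backslash G$ is not compact. Their measures have a finite sum, so the orders $|\Gamma_{gx}|$ are unbounded.

*There is a resolution $C$ as in Proposition 3.* A CAT(0) space contracts along geodesics to a point [2, Corollary II.1.5]. Hence the augmented cellular chain complex $C=C_*(X;\mathbb Q)$ is a resolution of $\mathbb Q$, and it vanishes in degrees above $n$. For $k\ge0$, the module $C_k$ is the direct sum of the modules $\mathbb Q\Gamma\cdot\sigma$, with one oriented cell $\sigma$ for each orbit of $k$-cells. The surjection $\mathbb Q\Gamma\to\mathbb Q\Gamma\cdot\sigma$ is split by
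$$\sigma\longmapsto\frac1{|\Gamma_\sigma|}\sum_{g\in\Gamma_\sigma}s(g)\,g ,$$
where the sign $s(g)=\pm1$ is defined by $g\sigma=s(g)\sigma$. So $C_k$ is projective.

If $\Gamma$ were of type $\mathrm{FP}_n$, Proposition 3 would bound the orders $|\Gamma_{gx}|$, a contradiction. ∎

The CAT(0) hypothesis was used only to show that $X$ is acyclic. The proof therefore also gives the version for locally finite contractible CW complexes in [9]. Proposition 3 is the Leary–Nucinkis proposition at full strength, and it contains the result of Kropholler quoted in Section 1.

## 3. A complement: an explicit bound

In Proposition 3 the integer $d$ comes from an unspecified chain map. An explicit averaging construction expresses it in terms of stabilisers, which may now be infinite.

Let $\Gamma$ be of type $\mathrm{FP}_n$, with $P$ as above. Suppose that $\Gamma$ acts by cell-permuting homeomorphisms on a $\mathbb Z$-acyclic CW complex $X$ of dimension $n$. Lift $\mathrm{id}_{\mathbb Z}$ to a $\Gamma$-equivariant chain map $\alpha\colon P\to C_*(X;\mathbb Z)$.

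The images of finite generating sets of $P_0,\dots,P_n$ are supported in a finite subcomplex. Let $Y$ be the union of its $\Gamma$-translates. Then $Y$ has finitely many orbits of cells, and $\alpha(P)\subseteq C_*(Y;\mathbb Z)$.

**Proposition 4.** *Let $F\le\Gamma$ be finite, and let $m\ge1$ be divisible by $|F_\sigma|$ for every cell $\sigma$ of $Y$. Then $|F|$ divides $m^{n+1}$.*

*Consequently, if each cell stabiliser $\Gamma_\sigma$ has a bound on the orders of its finite subgroups, then so does $\Gamma$.*

*Proof.* Write $B_k=\mathbb ZF\otimes B_{k-1}$ by splitting off the first coordinate. The boundary of $B$ is the alternating sum of the deletions of coordinates. So if $a\in\mathbb QF$ has coefficient sum $1$, then in $\mathbb Q\otimes B$ we have
$$\partial(a\otimes z)=z-a\otimes\partial z.\tag{$*$}$$

Choose a representative of each $F$-orbit of unoriented cells of $Y$. For a cell $\sigma$, let $a_\sigma\in\mathbb QF$ be the average of the $|F_\sigma|$ elements of $F$ that carry the representative of its orbit to $\sigma$. Then $a_\sigma$ has coefficient sum $1$. Moreover, $ma_\sigma\in\mathbb ZF$, and $a_{f\sigma}=fa_\sigma$ for all $f\in F$.

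Define $\gamma\colon C_*(Y;\mathbb Z)\to\mathbb Q\otimes B$ to be the inclusion in degree $-1$, and recursively on oriented cells by
$$\gamma(\sigma)=a_\sigma\otimes\gamma(\partial\sigma).$$
By induction on the degree $k$, the map $\gamma$ is $F$-equivariant, commutes with $\partial$ by $(*)$, and sends $C_k(Y;\mathbb Z)$ into $m^{-(k+1)}B_k$.

Let $\beta\colon B\to P$ be an $F$-equivariant lift of $\mathrm{id}_{\mathbb Z}$. Then $m^{n+1}\gamma\alpha\beta$ maps $B$ into $B$. It is multiplication by $m^{n+1}$ in degree $-1$ and is zero in degree $n+1$. Lemma 2 gives the first claim.

For the second claim, recall that $Y$ has finitely many $\Gamma$-orbits of cells. Hence one integer $m$ is divisible by the orders of all finite subgroups of the stabilisers of its cells, and this $m$ serves for every $F$. ∎
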